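\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharper modular absolute bounds\\ for primitive association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hanaki and Ponomarenko bounded the order of a non-thin primitive association scheme by
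$(q^r-1)/(q-1)$, where $r$ is the least rank of a non-constant matrix in the adjacency
algebra over $\F_q$. When this algebra is semisimple, we replace the leading term
$q^{r-1}$ by $O(r^5q^{r-2}\log^2q)$ unless the scheme has an idempotent of a special
form, and we find all cases of equality for large $q$. We also improve their bound in
terms of a multiplicity $m$ and the degree $D$ of a number field. The semisimplicity
assumption is removed, and the exponential dependence on $D$ becomes polynomial. For
$m\ge3$ and $D\ge(C\log m)^m$ we obtain the bound $(D+1)^{m-1}$, which is attained
infinitely often for each $m$.
\end{abstract}

\section{Introduction}
Throughout the paper $(X,S)$ is a primitive association scheme of order $n=|X|$ that is
\emph{not thin} (the terminology is recalled in the Appendix). The last condition only
excludes the regular cyclic groups of prime order. For a field $F$, let $\rk_{\min}(F,S)$
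be the least rank of a matrix in the adjacency algebra $FS$ that is not a multiple of the
all-one matrix~$J$.
\medskip

For symmetric schemes, the classical absolute bound \cite{BI84} estimates $n$ through
$|S|$ and the least non-principal multiplicity $m_{\min}$. Hanaki and Ponomarenko
\cite{HP09} found two estimates that involve neither $|S|$ nor commutativity. The first is
the \emph{modular absolute bound}
\begin{equation}\label{HP1}
n\le\frac{q^r-1}{q-1},\qquad r=\rk_{\min}(\F_q,S).
\end{equation}
The second holds for any prime $p$ not dividing the Frame number:
\begin{equation}\label{HP2}
n\le\frac{q^{m_{\min}}-1}{q-1},\qquad q=p^{|\Q(X,S):\Q|}.
\end{equation}
Here $\Q(X,S)$ is generated by the entries of all central primitive idempotents of $\C S$.
We know of no later improvement of either inequality in the literature. We strengthen
both, beginning with a version of (\ref{HP1}) for subspaces.

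\begin{theorem}\label{spread}
Let $W$ be a subspace of $\F_qS$ whose dimension modulo $\F_qJ$ is $e\ge1$. Suppose that the
columns of the matrices in $W$ span a space of dimension $r$ modulo the constant vectors.
Then
$$
n\le\frac{q^r-1}{q^e-1}.
$$
\end{theorem}

It was noted in \cite{HP09} that (\ref{HP1}) is attained by certain cyclotomic schemes of
prime order. Our next result shows that in the semisimple case, for large $q$, only
schemes with a similar structure come close. Call a central primitive idempotent
$P\in\C S$ of rank $m$ \emph{toric} if there are functions $z_1,\dots,z_m$ on $X$, with
values in the roots of unity, such that
$$
P_{x,y}=\frac1n\sum_{i=1}^m\frac{z_i(y)}{z_i(x)},\qquad z_1\cdots z_m=1,
$$
and the multiset of the $m$ ratios $z_i(y)/z_i(x)$ depends only on the basis relation
containing $(x,y)$. In each statement below, $C$ is a suitable absolute constant.

\begin{theorem}\label{gap}
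Let $q$ be a power of a prime $p$ not dividing the Frame number. Put
$r=\rk_{\min}(\F_q,S)$ and $L=\min\{rp^2,\,Cr^5\log^2q\}$.
\begin{enumerate}
\item[\rm(1)] Either $n\le2Lq^{r-2}$, or $\C S$ has a toric idempotent of rank $r$.
\item[\rm(2)] If $q\ge L$ and equality holds in (\ref{HP1}), then $n$ is prime and $(X,S)$
is the cyclotomic scheme of valency $r$ over $\F_n$.
\end{enumerate}
\end{theorem}

\begin{example}
Statement (1) fails without the assumption on $p$. Let $q\ge64$ be even. The conjugacy
class scheme of the simple group $\SL_2(q)$ is primitive of order $q^3-q$. The matrix
$(\tr(x^{-1}y))_{x,y}$ has rank $4$, so $r=4$ by (\ref{HP1}). However, all non-principal
central primitive idempotents have rank at least $(q-1)^2$.
\end{example}

We turn to (\ref{HP2}). For a central primitive idempotent $P\in\C S$, let $\Q(P)$ be the
field generated by its entries, and let $m_P$ and $n_P$ be the multiplicity and the degree
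of its irreducible representation. We write
\begin{equation}\label{med}
m=m_P,\qquad e=n_P,\qquad D=|\Q(P):\Q|,
\end{equation}
so that $D\le|\Q(X,S):\Q|$. The first statement below covers the non-semisimple case,
which was left open in \cite{HP09}. The second one is polynomial in $D$.

\begin{theorem}\label{poly}
Let $P$ be a non-principal central primitive idempotent of~$\C S$.
\begin{enumerate}
\item[\rm(1)] We have $n\le(q^m-1)/(q^e-1)$ if $q$ is the norm of any prime ideal of
$\Q(P)$, and hence also if $q=2^D$.
\item[\rm(2)] We have
$$
n\le\bigl(C\,(D+m^2)\log(m\log3D)\bigr)^{m-e}.
$$
\item[\rm(3)] If no prime $p\le D+1$ divides the Frame number, then
$$
n\le\frac{(D+1)^m-D^m}{(D+1)^e-D^e}.
$$
\end{enumerate}
\end{theorem}

At both ends of the range of $D$ we obtain the best possible bound.

\begin{theorem}\label{sharp}
Let $P$ be as in Theorem~\ref{poly}, with $m\ge3$. If $D\ge(C\log m)^m$, or if $D=1$ and $m$
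is odd, then
\begin{equation}\label{opt}
n\le(D+1)^{m-1}.
\end{equation}
If $D=1$ and $m$ is even, then $n\le2^{m-1}+2^{m/2-1}$.
\end{theorem}

\begin{example}
Let $m\ge3$, let $\ell$ be a prime not dividing $m$, and let $X$ be the set of vectors in
$\F_\ell^m$ with coordinate sum zero. The group $\sym(m)$ is irreducible on $X$, so the
scheme of $X\rtimes\sym(m)$ is primitive. The $m$ coordinates are pairwise
non-proportional on $X$. Hence, for a primitive $\ell$th root of unity $\zeta$, the matrix
with entries $n^{-1}\sum_i\zeta^{y_i-x_i}$ is a central primitive idempotent with
multiplicity $m$ and $D=\ell-1$. Here (\ref{opt}) is an equality, while the right-hand side
of (\ref{HP2}) is exponential in $\ell$.

The Petersen graph attains the last bound of Theorem~\ref{sharp} with $m=4$, so
(\ref{opt}) cannot hold for all $m$ and $D$. The polygons of odd prime order attain
Theorem~\ref{poly}(3) with $m=2$ and $n=2D+1$.
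\end{example}

Two questions remain open. We do not know whether Theorem~\ref{poly}(3) holds without its
hypothesis; for $D\ge m^2$, statement (2) misses it by a logarithmic factor in the base.
Nor do we classify equality in (\ref{HP1}) outside the range of Theorem~\ref{gap}.
Other examples exist there, such as the symplectic graphs on $\F_2^r\setminus\{0\}$ for
even $r\ge4$.
\medskip

The main idea is to use many primes at once. For most primes $p$ we lift the Frobenius map
to a polynomial map of degree $p$ between Galois conjugate eigenspaces. Among $D+1$
composites of such maps two have the same target, and B\'ezout's theorem bounds the set where
they agree. Section~\ref{s2} builds on the column arguments of \cite[Lemma~4.1]{EP97} and
\cite{HP09}, and proves Theorem~\ref{spread}, Theorem~\ref{poly}(1) and the case $D=1$ of
Theorem~\ref{sharp}. Section~\ref{s3} completes the proof of Theorem~\ref{poly}.
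Theorem~\ref{gap} and the rest of Theorem~\ref{sharp} are proved in Section~\ref{s4}.

\begin{notation}
We regard $X$ as the standard basis of the space $FX$ of functions $X\to F$. Thus $Ax$ is
a column of the matrix $A$. The all-one vector is $\one$. Entrywise products and powers
are written $A\circ B$ and $A^{\circ p}$. The algebraic closure of $\Q$ in $\C$ is
$\Omega$, and its automorphisms act entrywise. A bar denotes reduction to a residue field.
All constants implied by $\ll$ are absolute.

A \emph{finite map of degree $a\ge1$} is a homogeneous polynomial map of degree $a$,
between vector spaces of equal dimension over an algebraically closed field, that vanishes
only at the origin. It is surjective with finite fibres, and its components form a regular
sequence.
\end{notation}

\section{Subspaces of the adjacency algebra}\label{s2}

We first compare the columns of two possibly different matrices.

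\begin{lemma}\label{columns}
Let $F$ be a field and $B,B'\in FS$. If $Bx-B'y\in F\one$ for some distinct $x,y\in X$, then
$B,B'\in FJ$.
\end{lemma}

\begin{proof}
For $A,A'\in FS$, the number of positions in which $Au$ and $A'v$ differ is a sum of
intersection numbers that depends only on the basis relation containing $(u,v)$. Hence
\begin{equation}\label{rel}
\{(u,v)\in X^2:\ Au=A'v\}\in S^*.
\end{equation}
After adding a multiple of $J$ to $B'$ we have $Bx=B'y$. Suppose that $B'\notin FJ$. The
diagonal of $B'$ is constant, so its columns are not all equal. By (\ref{rel}) and
primitivity they are pairwise distinct. Let $s\in S$ contain $(x,y)$. Then $Bu=B'v$ for all
$(u,v)\in s$, again by (\ref{rel}). So $s$ has valency $1$ and the scheme is thin (see
the Appendix), a contradiction. Thus $B'\in FJ$ and $Bx$ is constant. Every entry of $B$
occurs in $Bx$, so $B\in FJ$.
\end{proof}

\begin{corollary}\label{disjoint}
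Let $W$ be a subspace of $FS$ of dimension $e$ modulo $FJ$. Then the images of the spaces
$Wx$, $x\in X$, in $FX/F\one$ have dimension $e$, and any two of them meet trivially. In
particular, any two columns of a matrix in $FS\setminus FJ$ are linearly independent, and
$m_P\ge2n_P$ for every non-principal~$P$.
\end{corollary}

\begin{proof}
The column $Bx$ is constant if and only if $B\in FJ$, which gives the dimension. The
intersections are trivial by Lemma~\ref{columns}. For the last inequality let $W$ be a
minimal right ideal of $P\C S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spread}]
Corollary~\ref{disjoint} gives $n$ disjoint sets, each of $q^e-1$ nonzero vectors, in a
space with $q^r-1$ nonzero vectors.
\end{proof}

For $m>e$ and $0<a<b$, the quotient $(b^m-a^m)/(b^e-a^e)$ is the slope of a chord of the
convex function $t^{m/e}$. So it increases with $a$ and with $b$, and
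\begin{equation}\label{slope}
\frac{b^m-a^m}{b^e-a^e}\le\frac me\,b^{m-e}\le(2b)^{m-e}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{poly}(1)]
Complete $\Q(P)$ at a prime ideal of norm $q$, and let $K$ be a totally ramified extension
of degree $e$ of the completion. Its ring of integers $\cO$ has residue field $\F_q$. A
central simple algebra of dimension $e^2$ over a $p$-adic field is split by every extension
of degree $e$ \cite[Chapter~XIII, \S3]{S79}. Therefore $PKS\cong\Mat_e(K)$.

Let $W$ be a minimal right ideal of $PKS$, and let $V$ be spanned by the columns of its
elements. Then $\dim W=e$ and $\dim V=m$. Also $J\notin W$ and $\one\notin V$, because
$PJ=0$. The lattices
$$
(W\oplus KJ)\cap\cO S,\qquad(V\oplus K\one)\cap\cO X
$$
are direct summands of $\cO S$ and $\cO X$. Their reductions thus have dimensions $e+1$ and
$m+1$, and they contain $J$ and $\one$ respectively. The columns of all matrices in the
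first reduction lie in the second one. Theorem~\ref{spread} now gives the required
inequality. Finally, a prime ideal above $2$ has norm at most $2^D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $D=1$]
If $e\ge2$, then $n\le(2^m-1)/3$ by Theorem~\ref{poly}(1). Let $e=1$. Fix $o\in X$ and put
$w_x=Px-Po$. Since $\sum_xPx=0$, these rational vectors generate a lattice $\Lambda$ of
rank $m$. Let $g$ be the multiple of the squared Euclidean norm whose values on $\Lambda$
generate $\mathbb Z$, and put $\beta(v,w)=g(v+w)-g(v)-g(w)$. All columns of $P$ have the
same norm, so
\begin{equation}\label{quadric}
g(w_x)+\lambda(w_x)=0,\qquad\text{where }\lambda=\beta(\,\cdot\,,Po).
\end{equation}
In particular, $\lambda$ is integral on $\Lambda$.

Define $A\in\F_2S$ by $A_{x,y}=g(w_x-w_y)\bmod2$. If $A=0$, then all $g(w_x)$ and
$\beta(w_x,w_y)$ are even, against the choice of $g$. As $A$ has zero diagonal, it follows
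that $A\notin\F_2J$. Moreover,
$$
A_{u,x}-A_{u,y}\equiv g(w_x)-g(w_y)-\beta(w_u,w_x-w_y)\pmod2.
$$
By Lemma~\ref{columns}, the $w_x$ are therefore distinct modulo the radical of the
alternating form $\ov\beta$ on $\Lambda/2\Lambda$. If this radical is nonzero, as it is for
odd $m$, then $n\le2^{m-1}$. Otherwise (\ref{quadric}) exhibits $n$ zeros of the
nondegenerate quadratic form $\ov g+\ov\lambda^{\,2}$ on $\F_2^m$. Such a form has
$2^{m-1}\pm2^{m/2-1}$ zeros.
\end{proof}

\section{Frobenius maps in the adjacency algebra}\label{s3}

From now on $P$ is a non-principal central primitive idempotent, and we use the notation
(\ref{med}). It has exactly $D$ conjugates under $\Gal(\Omega/\Q)$. For each conjugate $P'$
choose a primitive idempotent $E$ of $P'\Omega S$ and put
$$
V_{P'}=E\Omega X,\qquad W_{P'}=E\Omega S.
$$
Then $\dim V_{P'}=m$. By Corollary~\ref{disjoint}, its subspaces $W_{P'}x$ have dimension
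$e$ and meet pairwise trivially. We call a finite map $\Phi:V_{P'}\to V_{P''}$
\emph{admissible} if
$$
\Phi(W_{P'}x)\subset W_{P''}x\qquad\text{for all }x\in X.
$$
Composites of admissible maps are admissible. Another choice of $E$ has the form
$TET^{-1}$ with $T$ a unit of $\Omega S$, and replaces $V_{P'}$ and $W_{P'}x$ by their
images under $T$. So the existence of an admissible map of given degree does not depend on
these choices.

Call a prime $p$ \emph{good} if some primitive idempotent of $P\Omega S$ has all its entries
in some valuation ring $\cO$ of $\Omega$ of residue characteristic $p$. Otherwise call it
\emph{bad}. Conjugates of $P$ have the same good primes.

\begin{lemma}\label{frob}
If $p$ is good, then for every conjugate $P'$ of $P$ there are $\sigma\in\Gal(\Omega/\Q)$
and an admissible map $V_{P'}\to V_{(P')^\sigma}$ of degree $p$.
\end{lemma}

\begin{proof}
We may assume that the chosen idempotent $E$ of $P'\Omega S$ lies in $\cO S$, with $\cO$ as
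above. Let $\sigma$ preserve $\cO$ and induce the $p$th power map on its residue field.
Define
\begin{equation}\label{phi}
\Phi:E\Omega X\to E^\sigma\Omega X,\qquad\Phi(v)=E^\sigma v^{\circ p}.
\end{equation}
A nonzero $v\in E\Omega X$ can be scaled so that $v\in\cO X$ and $\ov v\ne0$. Modulo the
maximal ideal we then have
$$
\Phi(v)\equiv E^\sigma v^\sigma=(Ev)^\sigma=v^\sigma\not\equiv0.
$$
Thus $\Phi$ is finite. It is admissible because $\Phi(Bx)=(E^\sigma B^{\circ p})x$ and
$B^{\circ p}\in\Omega S$ for all $B\in E\Omega S$.
\end{proof}

The Frame number may be very large. The next lemma shows that bad primes are nevertheless
few.

\begin{lemma}\label{bad}
Every bad prime divides the Frame number. The product $\Theta$ of all bad primes is at most
$n^{m+1}$.
\end{lemma}

\begin{proof}
Let $p$ be bad, and let $\cO$ be a valuation ring of $\Omega$ whose residue field $F$ has
characteristic $p$. The reduction $\ov W$ of $W_P\cap\cO S$ is a nonzero right ideal of
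$FS$. Let $B\in W_P\cap\cO S$ with $\ov B\ne0$. Since $E\Omega SE=\Omega E$ for a primitive
idempotent $E$, we have $B^2=cB$ for a scalar $c$. Here $c\in\cO$, as $B$ has a unit entry.
If $c$ were a unit, then $B/c$ would be a primitive idempotent in $\cO S$, and $p$ would be
good. So every element of $\ov W$ has square zero. Hence $FS$ is not semisimple, and $p$
divides the Frame number.

Write $\ov B=\sum_sb_sA_s$. The matrix $\ov BA_s^T\in\ov W$ is nilpotent, so its trace
$nd_sb_s$ is zero. Thus if $p\nmid n$, then $p\mid d_s$ whenever $b_s\ne0$. Each row and
each column of $\ov B$ has $w=\sum_{b_s\ne0}d_s>0$ nonzero entries. As $\rk\ov B\le m$, the
column space is spanned by at most $m$ columns, and their supports must cover $X$. Hence
$mw\ge n$. It follows that
$$
\sum_{s:\ p\mid d_s}d_s\ge\frac nm\qquad\text{for every bad }p\nmid n.
$$
Multiplying by $\log p$ and summing, we get
$$
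\log\Theta\le\log n+\frac mn\sum_{s\in S}d_s\log d_s\le(m+1)\log n.\qedhere
$$
\end{proof}

By Chebyshev's estimate, the least good prime $p_0$ therefore satisfies
\begin{equation}\label{least}
p_0\ll m\log n.
\end{equation}
Let $b_P$ be the $(D+1)$st smallest positive integer coprime to $\Theta$.

\begin{theorem}\label{bezout}
There are a conjugate $P'$ of $P$ and admissible maps $\Phi,\Psi:V_P\to V_{P'}$ of degrees
$a<b\le b_P$. For these degrees,
$$
n\le\frac{b^m-a^m}{b^e-a^e}.
$$
\end{theorem}

\begin{proof}
Composing the maps of Lemma~\ref{frob}, we see that every positive integer coprime to
$\Theta$ is the degree of an admissible map with source $V_P$ (for degree $1$ take the
identity). There are $D+1$ such integers up to $b_P$ and only $D$ targets. This gives
$\Phi$ and $\Psi$.

Let $Z$ be the closed subscheme of the affine space $V_P$ defined by the $m$ equations
$\Psi-\Phi=0$. Their highest degree parts have no common zero except the origin, so $Z$ is
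finite of length $b^m$ by B\'ezout's theorem. Their lowest degree parts have the same
property, so the origin has multiplicity $a^m$ in $Z$. Thus $Z\setminus\{0\}$ has length
$b^m-a^m$.

For $x\in X$, both maps restrict to finite maps $W_Px\to W_{P'}x$ of $e$-dimensional spaces.
By the same argument, the closed subscheme $(Z\cap W_Px)\setminus\{0\}$ of $Z\setminus\{0\}$
has length $b^e-a^e$. These $n$ subschemes are pairwise disjoint.
\end{proof}

\begin{lemma}\label{sieve}
We have $b_P\ll(D+m^2)\log(m\log3D)$.
\end{lemma}

\begin{proof}
We use the following fact. There is an absolute constant $y_0\ge3$ such that, for $y\ge y_0$
and $x\ge8y$, at least $x/(4\log y)$ integers in $[1,x]$ have no prime factor $\le y$. For
$x<y^2$ this follows from the prime number theorem. For $x\ge y^2$ the number of such
integers is
$$
\frac{x}{\log y}\Bigl(\omega\Bigl(\frac{\log x}{\log y}\Bigr)+O\Bigl(\frac1{\log y}\Bigr)\Bigr),
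$$
where $\omega\ge1/2$ is Buchstab's function \cite[Theorem~III.6.4]{T15}.

Put $x=b_P$ and $y=\max\{y_0,8\log\Theta\}$. At most $\log\Theta/\log y$ bad primes exceed
$y$, and together they have at most $x/(8\log y)$ multiples in $[1,x]$. So either $x<8y$ or
$D+1\ge x/(8\log y)$. In both cases
\begin{equation}\label{xy}
x\le8y+8(D+1)\log y.
\end{equation}
Theorem~\ref{bezout} gives $n\le x^m$, so $y\ll m^2\log x$ by Lemma~\ref{bad}. Now
(\ref{xy}) yields $x\ll m^2D\log x$, whence $\log x\ll\log(mD)$. Consequently
$$
y\ll m^2\log(mD)\le D+3m^2\log m,\qquad\log y\ll\log(m\log3D).
$$
It remains to substitute these estimates in (\ref{xy}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poly}(2) and (3)]
Statement (2) follows from Theorem~\ref{bezout}, inequality (\ref{slope}) and
Lemma~\ref{sieve}. Under the hypothesis of (3), Lemma~\ref{bad} gives $b_P=D+1$. So
$a\le D$ and $b\le D+1$ in Theorem~\ref{bezout}.
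\end{proof}

\section{Toric idempotents in the adjacency algebra}\label{s4}

In this section we show that an idempotent with $e=1$ is toric unless its columns satisfy
a homogeneous equation of small degree. We need a fact about endomorphisms of projective
space. It is essentially a special case of a theorem of Hwang and Nakayama \cite{HN11}; we
include a proof of the form we use.

\begin{lemma}\label{monomial}
Let $\Psi:\C^m\to\C^m$ be a finite map of degree $d\ge2$, where $m\ge2$, and let $N$ be a
non-constant form with $N(\Psi)=N^d$. Suppose that the Jacobian of $\Psi$ vanishes only where
$N$ does. Then $N=z_1^{a_1}\cdots z_m^{a_m}$ for some linearly independent linear forms
$z_i$ and positive integers $a_i$.
\end{lemma}

\begin{proof}
Let $R$ be the polynomial ring of $\C^m$, and $R_+$ its ideal of the origin. Let $M$ be the
$R$-module of derivations $\xi$ of $R$ with $\xi N\in RN$, graded so that linear vector
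fields have degree $0$. It has rank $m$. It is reflexive, being isomorphic to the kernel of
the map $(\xi,f)\mapsto\xi N-fN$ of free modules.

For $\xi\in M$ let $\xi'$ be the unique rational vector field with
$\xi'(f(\Psi))=(\xi f)(\Psi)$ for all $f\in R$. The map $\xi\mapsto\xi'$ is injective and
multiplies degrees by $d$. Since $R$ is free over $\Psi^*R$, the module $M'$ generated by
all $\xi'$ is isomorphic to $R\otimes_{\Psi^*}M$, and it is reflexive too.

We claim that $M'=M$. By reflexivity it suffices to check this in codimension one. Where
$N\ne0$, the map $\Psi$ is \'etale and both modules consist of all vector fields. Near a
general point of a component of $\{N=0\}$ and near its image there are analytic coordinates
in which the hypersurface is $y_1=0$ and $\Psi(y)=(y_1^h,y_2,\dots,y_m)$. In these
coordinates $M$ has the basis $y_1\partial_1,\partial_2,\dots,\partial_m$, which lifts to
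$h^{-1}y_1\partial_1,\partial_2,\dots,\partial_m$. This proves the claim.

Thus $\xi\mapsto\xi'$ maps the finite-dimensional graded space $M/R_+M$ onto itself and
multiplies degrees by $d$. So $M$ is generated by its part $\mathfrak g$ of degree $0$.
Hence $\dim\mathfrak g\ge m$. The map $\xi\mapsto\xi'$ is a bijection of $\mathfrak g$, and
when the elements of $\mathfrak g$ are viewed as matrices,
$$
\Psi(\exp(t\xi')v)=\exp(t\xi)\Psi(v).
$$
Suppose that $\xi'\ne0$ is nilpotent, and let $k\ge1$ be the degree of $\exp(t\xi')$ in $t$.
As $\Psi$ is finite, the displayed identity shows that $\exp(t\xi)$ is a polynomial of
degree $dk$. So $\xi$ is nilpotent as well. Repeating this produces unbounded degrees, which
is impossible. Hence $\mathfrak g$ contains no nonzero nilpotent matrix.

Now $\mathfrak g$ is the Lie algebra of the algebraic group of linear transformations
preserving $\C N$. The identity component of this group is therefore a torus of dimension
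at least $m$, that is, the full diagonal group in suitable coordinates $z_i$. So $N$ is a
monomial. If $z_j$ did not occur in it, then $\mathfrak g$ would contain the nilpotent
fields $z_i\partial_j$, $i\ne j$.
\end{proof}

If $e=1$, then $V_P=P\Omega X$. In this case we call $P$ \emph{$k$-free} if no nonzero form
of degree $k$ on $V_P$ vanishes at all columns $Px$. The same then holds in smaller degrees.

\begin{theorem}\label{toric}
Let $e=1$ and $o\in X$. If $P$ is $mp(p-1)$-free for a good prime $p$, then $P$ is toric. The
functions $z_i$ can be chosen so that $z_i(o)=1$ and so that every automorphism of $\Omega$
fixing $P$ permutes them.
\end{theorem}

\begin{proof}
Take the map (\ref{phi}) with $E=P$. Since $P^\sigma P^{\circ p}$ is a nonzero multiple of
$P^\sigma$, we can rescale it so that $\Phi(Px)=P^\sigma x$ for all $x$. Let
$R=\bigoplus_jR_j$ be the polynomial ring of $V_P$ and let $\mathfrak a$ be the ideal
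generated by the components of $\Phi$. Define $\rho:R\to\Omega X$ by $\rho(f)(x)=f(Px)$,
and put $t=m(p-1)$. By assumption $\rho$ is injective on $R_j$ for $j\le pt$.
\medskip

\emph{Step 1: an invariant form.} Call a subspace of $\Omega X$ an \emph{$S$-space} if the
orthogonal projection onto it lies in $\Omega S$. The column space of any $B\in\Omega S$ is
an $S$-space, since its projection is a polynomial in $BB^*$. If $\Pi_1$ and $\Pi_2$ are the
projections onto two $S$-spaces, then the entrywise products of their vectors span the
column space of $\Pi_1\circ\Pi_2$, again an $S$-space. Now $\rho(R_1)$ and
$\rho(\mathfrak a_p)$ are the column spaces of $P^T$ and $(P^\sigma)^T$. So all
$\rho(R_j)$ and $\rho(\mathfrak a_j)$ are $S$-spaces. Hence so is the orthogonal complement
$U_j$ of $\rho(\mathfrak a_j)$ in $\rho(R_j)$.

The Hilbert series of $R/\mathfrak a$ is $(1+T+\dots+T^{p-1})^m$, so $\dim U_t=1$. By
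Corollary~\ref{disjoint}, a matrix of rank one in $\Omega S$ is a multiple of $J$. Therefore
$U_t=\Omega\one$. This gives a unique $N\in R_t$ with $\rho(N)=\one$, and shows that
\begin{equation}\label{mean}
N\notin\mathfrak a,\qquad\sum_{x\in X}f(Px)=0\quad\text{for all }f\in\mathfrak a_t.
\end{equation}
By uniqueness, every automorphism of $\Omega$ fixing $P$ fixes $N$. The conjugate form
$N^\sigma$ on $V_{P^\sigma}$ equals $1$ at all $P^\sigma x$. So the forms $N^\sigma(\Phi)$
and $N^p$ of degree $pt$ agree at all $Px$, and hence
\begin{equation}\label{inv}
N^\sigma(\Phi)=N^p.
\end{equation}

\emph{Step 2: factorization.} Write $N=\prod_iN_i^{a_i}$ with pairwise non-proportional
irreducible $N_i$. The forms $N_i^\sigma(\Phi)$ are non-constant, and they are pairwise
coprime because $\Phi$ is finite. By (\ref{inv}) there are a permutation $\pi$, integers
$h_i$ and constants $c_i\ne0$ with
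$$
N_i^\sigma(\Phi)=c_iN_{\pi(i)}^{h_i}.
$$
This form lies in $\mathfrak a$ and $N$ does not, so $a_{\pi(i)}\le h_i-1$. The map $\Phi$
has ramification index $h_i$ along $\{N_{\pi(i)}=0\}$, so $N_{\pi(i)}^{h_i-1}$ divides its
Jacobian. Thus $N$ divides the Jacobian. Both are nonzero forms of degree $t$, so they are
proportional.

Choose $k\ge1$ such that $\sigma^k$ fixes $P$. The composite of
$\Phi,\Phi^\sigma,\dots,\Phi^{\sigma^{k-1}}$ maps $V_P$ to itself and, together with $N$,
satisfies the hypotheses of Lemma~\ref{monomial}. So the $N_i$ are $m$ independent linear
forms $z_i$. Then $h_i=p$, and $a_i=p-1$ by comparing degrees. We write $z_i(x)$ for
$z_i(Px)$; these values are nonzero, and we normalize $z_i(o)=1$. Then
$$
N=(z_1\cdots z_m)^{p-1},\qquad\mathfrak a=(z_1^p,\dots,z_m^p),\qquad
z_i(x)^\sigma=z_{\pi(i)}(x)^p.
$$
Iterating the last identity shows that each $z_i(x)$ is a root of unity of order prime to
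$p$. An automorphism fixing $P$ fixes $N$, and so permutes the $z_i$.
\medskip

\emph{Step 3: the ratios.} Call a monomial $z^\alpha$ reduced if all $\alpha_i<p$. Let
$z^\alpha$ be reduced and let $z^\beta\ne z^\alpha$ be any monomial of the same degree. Then
$Nz^{\beta-\alpha}$ is a monomial of degree $t$ other than $N$, so it lies in
$\mathfrak a$. By (\ref{mean}), the functions $z^\alpha$ and $z^\beta$ on $X$ are
orthogonal. Hence the reduced monomials of degree $j$ form an orthogonal basis of $U_j$.

Put $\tau_i=z_i(y)/z_i(x)$. The $(y,x)$-entry of the projection onto $U_j$ is then $1/n$
times the coefficient of $T^j$ in
\begin{equation}\label{gen}
\prod_{i=1}^m\bigl(1+\tau_iT+\dots+(\tau_iT)^{p-1}\bigr)
=\prod_{i=1}^m\ \prod_{\zeta^p=1,\ \zeta\ne1}(1-\zeta\tau_iT).
\end{equation}
For $j=1$ the projection is $P^T$, which gives $P_{x,y}=n^{-1}\sum_i\tau_i$. As all $U_j$
are $S$-spaces, the polynomial (\ref{gen}) depends only on the basis relation containing
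$(x,y)$. It determines the multiset of the $\tau_i$, because their orders are prime to $p$.
In particular, the rank one matrix with entries $\tau_1\cdots\tau_m$ lies in $\Omega S$. So
it equals $J$, and $z_1\cdots z_m=1$.
\end{proof}

We can now prove the remaining statements of the Introduction.

\begin{proof}[Proof of Theorem~\ref{gap}]
Corollary~\ref{disjoint} gives $r\ge2$. For both statements we may assume that
$$
n>\frac{q^{r-1}-1}{q-1}\ge\frac{q^r-1}{q^2-1}.
$$
Let $A\in\F_qS$ have rank $r$. Theorem~\ref{spread} with $W=\F_qA$ shows that $\one$ is not
in the column space of $A$. So $J\notin A\F_qS$, and the same theorem with $W=A\F_qS$ gives
\begin{equation}\label{line}
\dim A\F_qS=1\qquad\text{whenever }\rk A=r.
\end{equation}
Since $\F_qS$ is semisimple, we can scale $A$ to be an idempotent.

Let $K$ be the unramified extension of $\Q_p$ with residue field $\F_q$, and let $\cO$ be
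its ring of integers. Lift $A$ to an idempotent $P\in\cO S$. The direct summands $P\cO S$
and $P\cO X$ have ranks $1$ and $r$. A one-dimensional right ideal of a semisimple algebra
is a simple component. So, after embedding $\Omega$ in an algebraic closure of $K$, we can
view $P$ as a central primitive idempotent of $\Omega S$ with $e=1$ and $m=r$. The prime $p$
is good for it. By (\ref{least}) and $n\le q^r$, the least good prime satisfies $p_0\le p$
and $p_0\ll r^2\log q$. Thus $k=rp_0(p_0-1)<L$ if $C$ is large enough.

Suppose that $P$ is not $k$-free. As this is a linear condition, a nonzero form of degree
$k$ over $K$ vanishes at all $Px$. Write it in a basis of $P\cO X$, and scale it to have
integral coefficients and nonzero reduction. The reduction vanishes at all multiples of the
columns of $A$, which are $(q-1)n+1$ vectors by Corollary~\ref{disjoint}. A nonzero
polynomial of degree $k$ has at most $kq^{r-1}$ zeros in $\F_q^r$. So
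$$
(q-1)n+1<Lq^{r-1}.
$$
This gives $n\le2Lq^{r-2}$, and for $q\ge L$ it excludes equality in (\ref{HP1}). If instead
$P$ is $k$-free, then it is toric by Theorem~\ref{toric}. Statement (1) is proved.

Under the hypotheses of (2), the idempotent $P$ is thus toric, and $n\equiv1\pmod p$.
Reducing the functions of Theorem~\ref{toric}, we get
$A_{x,y}=\sum_i\ov z_i(y)/\ov z_i(x)$. A Frobenius automorphism over $K$ fixes $P$, so
$\ov z_i^{\,q}=\ov z_{\pi(i)}$ for some permutation $\pi$. Let $r_1,r_2,\dots$ be its cycle
lengths. The system $t_i^q=t_{\pi(i)}$ has $\prod_j(q^{r_j}-1)$ solutions with all
$t_i\ne0$. Among them are the vectors $\lambda(\ov z_1(x),\dots,\ov z_r(x))$ with
$\lambda\in\F_q^\times$ and $x\in X$. These $q^r-1$ vectors are distinct, because no two
columns of $A$ are proportional. Hence $\pi$ is a single cycle. It follows that $\ov z_1$ is
injective and $\ov z_1^{\,n}=\ov z_1\cdots\ov z_r=1$.

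So $\ov z_1$ identifies $X$ with the subgroup of order $n$ in $\F_{q^r}^\times$, and the
basis relation containing $(x,y)$ determines $y/x$ up to the maps $t\mapsto t^{q^i}$. The
cosets of any subgroup of $X$ therefore define an equivalence relation in $S^*$. By
primitivity $n$ is prime. The order of $q$ modulo $n$ is $r$, so $S$ refines the cyclotomic
scheme of valency $r$, which has $1+(n-1)/r$ basis relations. Finally, let $c$ run over
representatives of $\F_n^\times/\langle q\rangle$. The $(n-1)/r$ matrices with entries
$\sum_{i=0}^{r-1}(y/x)^{cq^i}$ lie in $\F_qS$, have rank $r$, and sum to $I-J$. By
(\ref{line}) we get $|S|\le1+(n-1)/r$, so the two schemes coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp} for $D\ge(C\log m)^m$]
Taking $C$ large, we have $D\ge m^2\ge9$. Put $\lambda=\log(m\log3D)$ and $k=mp_0(p_0-1)$.
Lemma~\ref{sieve}, estimate (\ref{least}) and the inequality $n\le b_P^m$ give
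$$
b_P\ll D\lambda,\qquad k\ll m^5\log^2D.
$$

Suppose first that $e\ge2$, or that $e=1$ and $P$ is not $k$-free. We claim that
\begin{equation}\label{drop}
n\le k(2b_P)^{m-2}.
\end{equation}
For $e\ge2$ this follows from Theorem~\ref{bezout} and (\ref{slope}). For $e=1$, take $\Phi$
and $\Psi$ from Theorem~\ref{bezout}. Let $Y$ be the set of points of the projective space of
$V_P$ at which they are proportional. Each such point is spanned by a solution of
$\Phi=\Psi$, so $Y$ is finite. It is defined by $2\times2$ minors of one degree, at most
$2b_P$. The columns of $P$ give $n$ distinct points of $Y$ lying on a hypersurface of degree
$k$. This hypersurface and $m-2$ general linear combinations of the minors have finitely
many common zeros, so B\'ezout's theorem gives (\ref{drop}).

If (\ref{opt}) fails, then (\ref{drop}) yields $D\le k(C_1\lambda)^{m-2}$ with $C_1$
absolute. Taking logarithms gives $\log D\ll m\lambda$, and hence $\log D\ll m^2$. So
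$\lambda\ll\log m$ and $k\ll m^9$. Substituting back, we find $D\le(C_2\log m)^m$ with $C_2$
absolute. This is impossible once $C>C_2$.

In the remaining case Theorem~\ref{toric} applies. Let $M>1$ be the order of the group
generated by all values $z_i(x)$. Take a prime $\ell\mid M$ and put $w_i=z_i^{M/\ell}$.
These functions take values in the $\ell$th roots of unity, equal $1$ at $o$, and are not
all constant. Since $P$ is toric, the equivalence relation ``$w_i(x)=w_i(y)$ for all $i$''
lies in $S^*$. By primitivity, the $w_i$ separate the points of $X$.

The stabilizer of $P$ has index $D$ in $\Gal(\Omega/\Q)$. It acts on the $\ell$th roots of
unity through a subgroup $\Gamma\le\F_\ell^\times$, of order $j$ say, and so $\ell\le jD+1$.
If $j=1$, then the relation $w_1\cdots w_m=1$ gives
$$
n\le\ell^{m-1}\le(D+1)^{m-1}.
$$
Let $j\ge2$. The group $\Gamma$ acts freely, by $w\mapsto w^c$, on the set of non-constant
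functions among the $w_i$. One function from each orbit suffices to separate points.
Therefore
$$
n\le\ell^{m/j}\le(jD+1)^{m/j}\le(2D+1)^{m/2}\le(D+1)^{2m/3}\le(D+1)^{m-1},
$$
where we used $D\ge7$ and $m\ge3$.
\end{proof}

\section*{Appendix: Association schemes}

General references are \cite{BI84,Z05}. A \emph{scheme} $(X,S)$ consists of a finite set $X$
and a partition $S$ of $X^2$ into \emph{basis relations}. The diagonal must belong to $S$,
transposition must permute $S$, and the adjacency matrices $A_s$, $s\in S$, must span a ring
over $\mathbb Z$. The structure constants of this ring are the \emph{intersection numbers}.
The span $FS$ of the $A_s$ over a commutative ring $F$ is the \emph{adjacency algebra}; it
is also closed under entrywise products. All row and column sums of $A_s$ equal the
\emph{valency} $d_s$. Unions of basis relations form the set $S^*$. The \emph{cyclotomic}
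scheme of valency $r$ over $\F_n$ classifies pairs $(x,y)$ by the orbit of $y-x$ under the
subgroup of order $r$ in $\F_n^\times$.
\medskip

A scheme on at least two points is \emph{primitive} if the diagonal and $X^2$ are the only
equivalence relations in $S^*$, and \emph{thin} if all valencies are $1$. A primitive scheme
with a non-diagonal basis relation $s$ of valency $1$ is thin of prime order
\cite[p.~71]{W76}. Indeed, $s$ is a permutation whose powers are basis relations, and by
primitivity each non-identity power is a single cycle.
\medskip

The algebra $\C S$ is semisimple, and its central primitive idempotents are Hermitian
matrices over $\Omega$. The \emph{principal} one is $J/n$. For each such $P$ we have
$P\C S\cong\Mat_{n_P}(\C)$ and $\rk P=m_Pn_P$. Thus a primitive idempotent $E$ of $P\C S$
has rank $m_P$, and $E\C S$ is a minimal right ideal of dimension $n_P$. The \emph{Frame
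number} is the integer
$$
n^{|S|}\prod_{s\in S}d_s\Big/\prod_Pm_P^{n_P^2}.
$$
By a theorem of Hanaki \cite{H00}, the adjacency algebra over a field of characteristic $p$
is semisimple exactly when $p$ does not divide it.

\end{document}
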